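\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\KL}{D_{KL}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\begin{document}

\title{A short proof of the sharp uniform-in-time error estimate for Stochastic Gradient Langevin Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li and Wang proved that the KL-divergence between Stochastic Gradient Langevin Dynamics (SGLD) with step size $\eta$ and the Langevin diffusion is $O(\eta^2)$, uniformly in time. We give a short, self-contained proof of their theorem, including varying step sizes, the decay rate, and the dependence on the dimension and the temperature. The proof applies Gr\"onwall's inequality to a single sum of two relative entropies. It needs no uniform moment bounds and no propagation of Fisher information. All constants are explicit, and the dissipativity assumption is removed.
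\end{abstract}

\section{Introduction}\label{sec:intro}

Stochastic Gradient Langevin Dynamics (SGLD), due to Welling and Teh \cite{WT}, is a standard way of sampling from a Gibbs measure when the full gradient of the potential is too expensive to evaluate. It departs from the Langevin diffusion in two respects: time is discretized, and the drift is replaced by a random batch estimate. Li and Wang \cite{LW} showed that the two errors together cost only $O(\eta^2)$ in KL-divergence, uniformly in time and without convexity, and that this order is optimal. The purpose of this paper is to prove their theorem by a much shorter argument.

We begin with the algorithm. Let $\pi\propto e^{-\beta U}$ be the target distribution on $\bbR^d$ and put $b:=-\nabla U$. The Langevin diffusion is
\begin{equation}\label{eq:langevin}
dX_t=b(X_t)\,dt+\sqrt{2\beta^{-1}}\,dW_t .
\end{equation}
Let $b^\xi$ be a random vector field with $\E_\xi b^\xi(x)=b(x)$ for all $x$. Given step sizes $\eta_k>0$, set $T_k:=\sum_{i<k}\eta_i$. The SGLD iterates are the values at the times $T_k$ of
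\begin{equation}\label{eq:sgld}
\bar X_t=\bar X_{T_k}+(t-T_k)\,b^{\xi_k}(\bar X_{T_k})+\sqrt{2\beta^{-1}}\,(W_t-W_{T_k}),\qquad t\in[T_k,T_{k+1}].
\end{equation}
The batches $\xi_k$ are i.i.d.\ copies of $\xi$, and $\bar X_0$, $(\xi_k)$, $W$ are independent. We write $\rho_t$ and $\bar\rho_t$ for the densities of $X_t$ and $\bar X_t$, and we take $\bar\rho_0=\rho_0$. The KL-divergence and the relative Fisher information are
\[
\KL(p\|q):=\int p\log\frac pq\,dx,\qquad \cI(p\|q):=\int p\,\Big|\nabla\log\frac pq\Big|^2dx .
\]

Earlier non-convex analyses of SGLD, such as \cite{RRT,FR}, gave errors of order $\sqrt\eta$ at best in Wasserstein distance. For the full-batch scheme, Vempala and Wibisono \cite{VW} obtained an $O(\eta)$ KL bound under a log-Sobolev inequality (LSI). Mou, Flammarion, Wainwright and Bartlett \cite{MFWB} reached $O(\eta^2)$ on finite time intervals by exploiting the conditional mean of the Gaussian increment. Das, Nagaraj and Raj \cite{DNR} estimated the conditional mean of the batch noise and extended the analysis of \cite{VW} to SGLD. The method of \cite{LW} has since been carried over to particle systems \cite{HJL} and to tamed schemes \cite{JLW}. More recently, Huang \cite{Huang} treated a random batch vortex method on finite time intervals, using entropy dissipation that telescopes over the steps to control the Fisher information. Paulin and Whalley \cite{PW} gave a short coupling proof of an $O(\eta)$ Wasserstein bias bound for SGLD. Their argument requires strong convexity and does not yield a KL bound.

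In its simplest form, the result we prove is the following. The full version is Theorem \ref{thm:main}.

\begin{theorem*}[Li--Wang]
Under Assumptions \ref{ass:b} and \ref{ass:pi}, for a constant step size $\eta\le 1/(20L)$,
\[
\sup_{t\ge0}\KL(\bar\rho_t\|\rho_t)\le C\eta^2,
\]
where $C$ is independent of $\eta$ and at most linear in $d$.
\end{theorem*}

The proof in \cite{LW} integrates by parts in the starting point $\bar X_{T_k}$ of a step, once for each source of error. This produces the Fisher information at the grid points. Controlling it takes uniform moment bounds, a weighted space-time Fisher estimate, and a stability lemma from \cite{MFWB}. The batch error also involves an independent copy of the batch and a path-space change of measure, whose density is split into three separately estimated terms. Our proof differs as follows.
\begin{itemize}
\item We express both errors through the score at the \emph{current} time, by Tweedie's formula. The batch error then needs only a ratio of two Gaussian densities and Lemma \ref{lem:gauss}.
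\item We do not bound the Fisher information or the moments a priori. Instead we add to $\KL(\bar\rho_t\|\rho_t)$ a multiple, of order $\eta^2$, of the entropy relative to $\pi$ conditioned on the current batch. The dissipation of the added term cancels both.
\end{itemize}

Several ingredients are borrowed. The entropy inequality along an Euler step is from \cite{VW,MFWB}, and the Taylor expansion of the discretization error is from \cite{MFWB}. The propagation of the LSI, and the idea of linearizing a likelihood ratio to treat the batch, are from \cite{LW}. Bounding the mean square drift by the relative Fisher information is a device of \cite{CELSZ,BCESZ}. Entropy dissipation is used to control integrated Fisher information in \cite{MFWB,LW}, and in \cite{Huang}, which is closest to our use of it. What we add is the arrangement into one Lyapunov functional and the treatment of the batch error through Lemma \ref{lem:gauss}.

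Section \ref{sec:pre} recalls standard facts. Section \ref{sec:main} states the assumptions and deduces the theorem from a local estimate, which is proved in Section \ref{sec:local}. Section \ref{sec:disc} records some by-products. The Appendix justifies the standard entropy inequality.

\section{Preliminaries}\label{sec:pre}

Throughout, $b$ and $\nabla b$ are Lipschitz. For a random vector $F$ we write $\|F\|:=(\E|F|^2)^{1/2}$, and $\phi_s$ is the density of $N(0,sI_d)$.

\subsection{The Langevin diffusion}
For $t>0$, the density $\rho_t$ is a classical solution of
\[
\partial_t\rho=\cL^*\rho:=-\nabla\cdot(b\rho)+\beta^{-1}\Delta\rho .
\]
The Markov semigroup preserves order and fixes $\pi$. Hence
\begin{equation}\label{eq:order}
\lambda^{-1}\pi\le\rho_0\le\lambda\pi\quad\Longrightarrow\quad\lambda^{-1}\pi\le\rho_t\le\lambda\pi\quad\text{for all }t\ge0 .
\end{equation}

\subsection{Two Gaussian identities}
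Let $G\sim N(0,sI_d)$ be independent of $Z$, and let $p(x)=\E\phi_s(x-Z)$ be the density of $X=Z+G$. Differentiating $p$ gives Tweedie's formula \cite{Efron}:
\begin{equation}\label{eq:tweedie}
\E[G\mid X]=-s\nabla\log p(X).
\end{equation}
In particular $\|\nabla\log p(X)\|<\infty$.

For a Lipschitz $C^1$ vector field $u$, the Gaussian divergence $\delta(u):=u(G)\cdot G-s\nabla\cdot u(G)$ satisfies (see \cite[Section 1.3]{Nualart})
\begin{equation}\label{eq:skorokhod}
\E\,\delta(u)=0,\qquad \E\,\delta(u)^2=s\,\E|u(G)|^2+s^2\,\E\operatorname{tr}\big[(\nabla u(G))^2\big].
\end{equation}
Indeed, $\delta_i:=x_i-s\partial_i$ is the adjoint of $s\partial_i$ in $L^2(\phi_s)$, and $\partial_i\delta_j=\delta_j\partial_i+\mathbf 1_{i=j}$. For smooth $u$ this gives $\E[\delta_iu_i\,\delta_ju_j]=s\mathbf 1_{i=j}\E u_i^2+s^2\E[\partial_ju_i\,\partial_iu_j]$. Sum over $i,j$, and mollify for general $u$.

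\subsection{Entropy dissipation along an Euler step}
Differential inequalities in this paper are meant in integrated form, over every closed subinterval of the interval concerned. Gr\"onwall's inequality applies to them as usual.

\begin{lemma}\label{lem:entropy}
Let $(Y,V)$ have finite fourth moments and be independent of a Brownian motion $B$. Let $p_\tau$ be the law of $X_\tau:=Y+\tau V+\sqrt{2\beta^{-1}}B_\tau$. Let $q_\tau$ be the marginals of \eqref{eq:langevin} started from some $q_0$ with $\lambda^{-1}\pi\le q_0\le\lambda\pi$. If $\KL(p_0\|q_0)<\infty$, then for $\tau\ge0$
\begin{equation}\label{eq:entropy}
\frac{d}{d\tau}\KL(p_\tau\|q_\tau)\le-\frac{3}{4\beta}\,\cI(p_\tau\|q_\tau)+\beta\,\big\|\E[V-b(X_\tau)\mid X_\tau]\big\|^2 .
\end{equation}
\end{lemma}

This is the usual Fokker--Planck computation of \cite{VW,MFWB}. Appendix \ref{app} gives a proof, including the justification of the integrations by parts.

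\section{Main results}\label{sec:main}

\subsection{Assumptions}

\begin{assumption}\label{ass:b}
There are constants $L>0$ and $L_2,M\ge0$ such that, for a.e.\ $\xi$ and all $x,y\in\bbR^d$:
\begin{itemize}
\item[(a)] $|b^\xi(x)-b^\xi(y)|\le L|x-y|$;
\item[(b)] $|\nabla b^\xi(x)-\nabla b^\xi(y)|\le L_2d^{-1/2}|x-y|$ in operator norm;
\item[(c)] $|b^\xi(x)-b(x)|\le M$.
\end{itemize}
\end{assumption}

\begin{assumption}\label{ass:pi}
There are constants $\lambda\ge1$ and $\kappa=\kappa(\beta)>0$ such that:
\begin{itemize}
\item[(a)] (warm start) $\lambda^{-1}\pi\le\rho_0\le\lambda\pi$;
\item[(b)] (LSI) $\operatorname{Ent}_\pi(h):=\int h\log h\,d\pi-\int h\,d\pi\,\log\int h\,d\pi\le\kappa\int|\nabla h|^2h^{-1}d\pi$ for all smooth $h>0$.
\end{itemize}
\end{assumption}

These are the assumptions of \cite{LW}, without their dissipativity condition $x\cdot b^\xi(x)\le-\mu|x|^2+\sigma$. By averaging, $b$ also satisfies (a) and (b) of Assumption \ref{ass:b}. By the usual approximation, the LSI extends to positive $C^1$ functions.

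A measure satisfying an LSI has Gaussian tails (Herbst's argument, \cite[Section 5.4]{BGL}). So $\rho_0$ has a finite fourth moment, and by the linear growth of $b^\xi$ so does each iterate. Lemma \ref{lem:entropy} and induction on $k$ then show that $\KL(\bar\rho_t\|\rho_t)$ and $\KL(\bar\rho_t\|\pi)$ are finite. Only the finiteness of these quantities is taken as an input below.

\subsection{Two auxiliary results}

The first is the Holley--Stroock perturbation argument \cite{HS}, used as in \cite{LW}.

\begin{lemma}\label{lem:lsi}
Under Assumption \ref{ass:pi}, $\KL(p\|\rho_t)\le\lambda^2\kappa\,\cI(p\|\rho_t)$ for $t>0$ and every positive $C^1$ density $p$.
\end{lemma}

\begin{proof}
For any probability measure $m$, we have $\operatorname{Ent}_m(h)=\inf_{c>0}\int(h\log(h/c)-h+c)\,dm$, and the integrand is nonnegative. So \eqref{eq:order} gives
\[
\operatorname{Ent}_{\rho_t}(h)\le\lambda\operatorname{Ent}_\pi(h)\le\lambda^2\kappa\int|\nabla h|^2h^{-1}d\rho_t .
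\]
Take $h=p/\rho_t$.
\end{proof}

The second says that $a(Y)\cdot G$, which has size $\sqrt s$, has conditional mean of size $s$.

\begin{lemma}\label{lem:gauss}
Let $G\sim N(0,sI_d)$ be independent of the square integrable pair $(Y,Z)$, and let $p$ be the density of $X=Z+G$. If $a$ is a $K$-Lipschitz $C^1$ vector field with $|a|\le M$, then
\[
\big\|\E[a(Y)\cdot G\mid X]\big\|\le sM\|\nabla\log p(X)\|+3sK\sqrt d+\sqrt s\,K\|Z-Y\| .
\]
\end{lemma}

\begin{proof}
Put $u(x):=a(Z+x)-a(Y)$, so that
\[
a(Y)\cdot G=\big(a(X)\cdot G-s\nabla\cdot a(X)\big)-\delta(u).
\]
Apply \eqref{eq:skorokhod} conditionally on $(Y,Z)$. Since $\|X-Y\|\le\|Z-Y\|+\sqrt{sd}$, we get
\[
\|\delta(u)\|\le\big(sK^2\|X-Y\|^2+s^2K^2d\big)^{1/2}\le\sqrt s\,K\|Z-Y\|+2sK\sqrt d .
\]
By \eqref{eq:tweedie}, the conditional mean of $a(X)\cdot G-s\nabla\cdot a(X)$ given $X$ is $-s\,\big(\nabla\cdot(pa)/p\big)(X)$. Let $\psi:=\sqrt p\in H^1(\bbR^d)$. By Plancherel's theorem, $\|\nabla\cdot w\|_{L^2}\le\|\nabla w\|_{L^2}$ for every $H^1$ vector field $w$, with the Frobenius norm on $\nabla w$. Taking $w=\psi a$,
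\[
\Big\|\frac{\nabla\cdot(pa)}{p}(X)\Big\|=\big\|\nabla\cdot(\psi a)+a\cdot\nabla\psi\big\|_{L^2}\le2M\|\nabla\psi\|_{L^2}+K\sqrt d .
\]
Finally, $2\|\nabla\psi\|_{L^2}=\|\nabla\log p(X)\|$.
\end{proof}

\subsection{Main theorem: the uniform-in-time estimate}

Define
\[
\Gamma:=L+\beta M^2,\qquad A_0:=\frac1{2\lambda^2\kappa\beta},\qquad A_1:=\Gamma^2\,(1000Ld+4500\beta M^2)+\frac{6L_2^2d}{\beta}.
\]
For $t\in[T_k,T_{k+1}]$, let $\bar\rho_t^{\,\xi}$ be the density of $\bar X_t$ given $\xi_k=\xi$, with the earlier batches averaged out. Our Lyapunov functional on this interval is
\[
\cE_k(t):=\KL(\bar\rho_t\|\rho_t)+2000\,\Gamma^2\eta_k^2\,\cH_k(t),\qquad \cH_k(t):=\E_\xi\KL(\bar\rho_t^{\,\xi}\|\pi).
\]

\begin{proposition}[Local estimate]\label{prop:local}
Suppose Assumptions \ref{ass:b} and \ref{ass:pi} hold and $\eta_k\le1/(20L)$. Then
\[
\frac{d}{dt}\cE_k(t)\le-A_0\,\cE_k(t)+A_1\eta_k^2\qquad\text{on }[T_k,T_{k+1}].
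\]
\end{proposition}

We postpone its proof to Section \ref{sec:local}. Let $f(t):=\eta_k^2$ for $t\in[T_k,T_{k+1})$.

\begin{theorem}\label{thm:main}
Suppose Assumptions \ref{ass:b} and \ref{ass:pi} hold, the step sizes are non-increasing, and $\eta_0\le1/(20L)$. Then for every $k$ and every $t\in[T_k,T_{k+1}]$,
\begin{equation}\label{eq:main}
\KL(\bar\rho_t\|\rho_t)\le2000\,\Gamma^2(\log\lambda)\,\eta_0^2\,e^{-A_0t}+A_1\int_0^te^{-A_0(t-t')}f(t')\,dt' .
\end{equation}
In particular, with $c_1,c_2$ depending only on $L,L_2,M,\lambda$,
\begin{equation}\label{eq:LW}
\KL(\bar\rho_{T_k}\|\rho_{T_k})\le c_1(\beta^2+1)\eta_0^2e^{-A_0T_k}+c_2\,d\,(\beta^3+\beta^{-1}+1)\int_0^{T_k}e^{-A_0(T_k-t')}f(t')\,dt' .
\end{equation}
If moreover $\eta_k\to0$ and $\sum_k\eta_k=\infty$, then $\KL(\bar\rho_{T_k}\|\rho_{T_k})\to0$.
\end{theorem}

The main theorem of \cite{LW} is \eqref{eq:LW} with $\beta^3+\beta^{-1}+1$ replaced by the larger factor $g(\beta)=\beta^3+\beta^{-1}+1+A_0^2(\beta^2+\beta^{-1})$. It has the same rate $A_0$, and its step size threshold, like ours, is independent of $k$, $\beta$ and $d$. It is therefore contained in Theorem \ref{thm:main}.

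\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\xi_{k+1}$ is independent of $\bar X_{T_{k+1}}$ and the KL-divergence is convex,
\[
\cH_{k+1}(T_{k+1})=\KL(\bar\rho_{T_{k+1}}\|\pi)\le\cH_k(T_{k+1}).
\]
Together with $\eta_{k+1}\le\eta_k$, this gives $\cE_{k+1}(T_{k+1})\le\cE_k(T_{k+1})$. Applying Proposition \ref{prop:local} and Gr\"onwall's inequality on successive intervals, we obtain
\begin{equation}\label{eq:gronwall}
\KL(\bar\rho_t\|\rho_t)\le\cE_k(t)\le e^{-A_0t}\cE_0(0)+A_1\int_0^te^{-A_0(t-t')}f(t')\,dt' .
\end{equation}
Here $\cE_0(0)=2000\Gamma^2\eta_0^2\KL(\rho_0\|\pi)$ and $\KL(\rho_0\|\pi)\le\log\lambda$, which proves \eqref{eq:main}.

For \eqref{eq:LW}, use $\Gamma^2\le(L^2+M^4)(1+\beta^2)$ and $(1+\beta^2)(1+\beta)\le2(1+\beta^3)$. The last assertion follows by dominated convergence, since $f$ is bounded and tends to $0$.
\end{proof}

\begin{corollary}[Constant step size]
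Under Assumptions \ref{ass:b} and \ref{ass:pi}, if $\eta_k\equiv\eta\le1/(20L)$, then
\[
\sup_{t\ge0}\KL(\bar\rho_t\|\rho_t)\le\big(2000\,\Gamma^2\log\lambda+A_1/A_0\big)\,\eta^2 .
\]
\end{corollary}

\section{Proof of the local estimate}\label{sec:local}

\subsection{Notation and overview}
Fix $k$ and $t\in(T_k,T_{k+1}]$. Put $\tau:=t-T_k$, $s:=2\tau/\beta$, and
\[
Y:=\bar X_{T_k},\qquad \xi:=\xi_k,\qquad V:=b^\xi(Y),\qquad Z:=Y+\tau V,\qquad X:=\bar X_t=Z+G .
\]
Then $G\sim N(0,sI_d)$, and $Y$, $\xi$, $G$ are independent. Let $S:=\beta^{-1}\nabla\log\bar\rho_t^{\,\xi}(X)$. Tweedie's formula \eqref{eq:tweedie}, for fixed $\xi$, reads
\begin{equation}\label{eq:score}
\E[G\mid X,\xi]=-2\tau S .
\end{equation}
Since $\nabla\log\pi=\beta b$, we have
\[
J:=\|S-b(X)\|^2=\beta^{-2}\,\E_\xi\,\cI(\bar\rho_t^{\,\xi}\|\pi).
\]
Everything will be measured by the single quantity
\[
\Lambda:=\big(J+2Ld/\beta+M^2\big)^{1/2}.
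\]
Step 1 shows that $\cH_k$ dissipates a multiple of $\Lambda^2$. Steps 2 and 3 bound the two parts of the drift error
\begin{equation}\label{eq:split}
\E[V-b(X)\mid X]=\E[b^\xi(Y)-b^\xi(X)\mid X]+\E[\zeta^\xi(X)\mid X],\qquad \zeta^\xi:=b^\xi-b,
\end{equation}
in terms of $\tau\Lambda$. The weight in $\cE_k$ is chosen so that the terms in $\Lambda^2$ cancel.

\subsection{Proof of Proposition \ref{prop:local}}

\textbf{STEP 1:} dissipation of $\cH_k$.

By \eqref{eq:score} and the first identity in \eqref{eq:skorokhod},
\[
\E[S\cdot b(X)]=-\frac1{2\tau}\E[G\cdot b(X)]=-\frac1\beta\,\E[\nabla\cdot b(X)]\le\frac{Ld}\beta .
\]
Expanding the square in $J$ therefore gives
\begin{equation}\label{eq:SbM}
\|S\|^2+\|b(X)\|^2+M^2\le\Lambda^2 .
\end{equation}
Next, $|V-b(X)|\le M+L|X-Y|$, and
\[
L^2\|X-Y\|^2=(L\tau)^2\|V\|^2+L^2sd\le(L\tau)^2\|V\|^2+L\tau\Lambda^2 .
\]
So $\|V\|\le\sqrt2\,\Lambda+L\tau\|V\|+\sqrt{L\tau}\,\Lambda$. Since $L\tau\le1/20$, we obtain in turn
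\begin{equation}\label{eq:V}
\|V\|\le2\Lambda,\qquad L^2\|X-Y\|^2\le\frac{\Lambda^2}{16},\qquad\|V-b(X)\|^2\le2M^2+\frac{\Lambda^2}8 .
\end{equation}
Apply Lemma \ref{lem:entropy} for fixed $\xi$ with $q_\tau\equiv\pi$, drop the conditional expectation by Jensen's inequality, and average over $\xi$. This gives
\[
\frac d{dt}\cH_k\le-\frac34\beta J+\beta\|V-b(X)\|^2 .
\]
In particular $J$ and $\Lambda^2$ are integrable in time. By the LSI, $\frac12\beta J\ge\cH_k/(2\kappa\beta)\ge A_0\cH_k$. By definition, $\frac14\beta J=\frac14\beta\Lambda^2-\frac12Ld-\frac14\beta M^2$. With \eqref{eq:V} we conclude that
\begin{equation}\label{eq:H}
\frac d{dt}\cH_k\le-A_0\cH_k-\frac\beta8\Lambda^2+\frac12Ld+\frac94\beta M^2 .
\end{equation}

\medskip\noindent
\textbf{STEP 2:} the time discretization error.

We have $|b^\xi(Y)-b^\xi(Z)|\le L\tau|V|$. Taylor's formula at $X$ gives
\[
b^\xi(Z)-b^\xi(X)=-\nabla b^\xi(X)G+r,\qquad |r|\le\tfrac12L_2d^{-1/2}|G|^2 .
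\]
Since $\E|G|^4\le3s^2d^2$, we have $\|r\|\le\sqrt{3d}\,L_2\tau/\beta$. By \eqref{eq:score}, the linear term has conditional mean $2\tau\nabla b^\xi(X)S$ given $(X,\xi)$. Using \eqref{eq:SbM} and \eqref{eq:V},
\begin{equation}\label{eq:disc}
\big\|\E[b^\xi(Y)-b^\xi(X)\mid X]\big\|\le L\tau\|V\|+2L\tau\|S\|+\|r\|\le4L\tau\Lambda+\sqrt{3d}\,L_2\tau/\beta .
\end{equation}

\medskip\noindent
\textbf{STEP 3:} the random batch error.

We claim that
\begin{equation}\label{eq:batch}
\big\|\E[\zeta^\xi(X)\mid X]\big\|\le7\,\Gamma\tau\Lambda .
\end{equation}
Let $\theta:=\beta\tau M^2/2$, and note that $M\theta\le\frac12\beta M^2\tau\Lambda$. If $\theta>1$, the left side of \eqref{eq:batch} is at most $M\le M\theta$ and the claim follows. So assume $\theta\le1$, and put
\[
R:=\frac{\phi_s(G+\tau\zeta^\xi(Y))}{\phi_s(G)}=e^{-N-v/2},\qquad N:=\frac\beta2\,\zeta^\xi(Y)\cdot G,\qquad v:=\frac{\beta\tau}2|\zeta^\xi(Y)|^2\le\theta .
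\]
Weighting by $R$ shifts $G$ to $G-\tau\zeta^\xi(Y)$. It thus turns $X$ into the full-batch step $\hat X:=Y+\tau b(Y)+G$, which is independent of $\xi$. For every bounded measurable $\varphi$, unbiasedness gives
\[
\E[R\,\zeta^\xi(X)\varphi(X)]=\E[\zeta^\xi(\hat X)\varphi(\hat X)]=0 .
\]
Hence $\E[\zeta^\xi(X)\mid X]=\E[\zeta^\xi(X)(1-R)\mid X]$.

Given $(Y,\xi)$, the variable $N$ is centered Gaussian with variance $v\le1$, so
\[
\E[(R-1+N)^2\mid Y,\xi]=e^v-1-v\le\theta^2 .
\]
Conditioning first on $(X,\xi)$, we get
\[
\big\|\E[\zeta^\xi(X)\mid X]\big\|\le M\big\|\E[1-R\mid X,\xi]\big\|\le M\big\|\E[N\mid X,\xi]\big\|+M\theta .
\]
Now apply Lemma \ref{lem:gauss} for fixed $\xi$, with $a=\zeta^\xi$ and $K=2L$, and take the $L^2$ norm in $\xi$. Since $\beta s/2=\tau$ and $M\beta\sqrt s/2=\sqrt\theta$,
\[
M\big\|\E[N\mid X,\xi]\big\|\le\tau\Big(\beta M^2\|S\|+6LM\sqrt d+2L\sqrt\theta\,\|V\|\Big).
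\]
Here $\|S\|\le\Lambda$, $\|V\|\le2\Lambda$, and $LM\sqrt d=\sqrt{L\beta M^2}\,\sqrt{Ld/\beta}\le\Gamma\Lambda/2$. Altogether, the left side of \eqref{eq:batch} is at most $(\frac32\beta M^2+3\Gamma+4L)\tau\Lambda$. This proves the claim.

\medskip\noindent
\textbf{Conclusion.} By \eqref{eq:split}, \eqref{eq:disc} and \eqref{eq:batch},
\[
\big\|\E[V-b(X)\mid X]\big\|\le\eta_k\big(11\,\Gamma\Lambda+\sqrt{3d}\,L_2/\beta\big).
\]
Apply Lemma \ref{lem:entropy} again, now without conditioning on $\xi$ and with $q_\tau=\rho_{T_k+\tau}$, as \eqref{eq:order} allows. With Lemma \ref{lem:lsi} we obtain
\[
\frac d{dt}\KL(\bar\rho_t\|\rho_t)\le-A_0\KL(\bar\rho_t\|\rho_t)+250\,\beta\,\Gamma^2\eta_k^2\Lambda^2+\frac{6L_2^2d}\beta\,\eta_k^2 .
\]
Add $2000\,\Gamma^2\eta_k^2$ times \eqref{eq:H}. The terms in $\Lambda^2$ cancel, and what remains is Proposition \ref{prop:local}. \qed

\section{Discussion}\label{sec:disc}

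\begin{itemize}
\item \textbf{Convergence to the target without a warm start.}
The derivation of \eqref{eq:gronwall} did not use $\bar\rho_0=\rho_0$. It used only that $\bar\rho_0$ has a finite fourth moment and finite entropy relative to $\pi$. For any such $\bar\rho_0$ we may take $\rho_t\equiv\pi$ and $\lambda=1$. For a constant step $\eta\le1/(20L)$ this gives
\[
\KL(\bar\rho_t\|\pi)\le(1+2000\,\Gamma^2\eta^2)\,e^{-t/(2\kappa\beta)}\KL(\bar\rho_0\|\pi)+2\kappa\beta A_1\eta^2 .
\]
The inequalities of Pinsker and Talagrand turn this into an $O(\eta)$ bias in total variation and in $W_2$.

\item \textbf{Regularity of the initial law.}
The constants in the proof of \cite{LW} involve the Fisher information of $\rho_0$, which the warm start does not control. Our proof evaluates Fisher information only after Gaussian noise has been added. Theorem \ref{thm:main} therefore covers discontinuous initial densities as well.

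\item \textbf{Dependence on the dimension.}
The batch error contains $\nabla\cdot\zeta^\xi$, for which the Lipschitz condition gives only the pointwise bound $2Ld$. Using that bound would cost a factor $d^2$ in the theorem. In Lemma \ref{lem:gauss}, the identity \eqref{eq:skorokhod} and Plancherel's theorem replace the trace of the Jacobian by its Frobenius norm. This is what keeps $A_1$ linear in $d$.
\end{itemize}

\appendix
\section{Proof of Lemma \ref{lem:entropy}}\label{app}

For $\tau>0$, the density $p_\tau(x)=\E\phi_{2\tau/\beta}(x-Y-\tau V)$ is positive, smooth in $x$, and $C^1$ in $\tau$. Differentiating under the expectation gives
\[
\partial_\tau p=\cL^*p-\nabla\cdot(pe),\qquad e(\tau,x):=\E[V-b(X_\tau)\mid X_\tau=x].
\]
Put $h:=p/q$ and $F:=p\log h-p+q\ge0$, so that $\int F\,dx=\KL(p_\tau\|q_\tau)$. Since $\partial_\tau q=\cL^*q$, the chain rule gives
\begin{equation}\label{eq:pointwise}
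(\partial_\tau-\cL^*)F=-\beta^{-1}p\,|\nabla\log h|^2-\nabla\cdot(pe)\log h .
\end{equation}

Fix $0<\tau_1<\tau_2$. On $[\tau_1,\tau_2]$, the density $p$ is bounded, and Jensen's inequality gives $\log p\ge-C(1+|x|^2)$. Also $|\log q|\le C(1+|x|^2)$, by \eqref{eq:order} and the at most quadratic growth of $U$. Hence $|\log h|\le C(1+|x|^2)$. By the fourth moment assumption, $F$ and $p|e||\log h|$ are integrable on $[\tau_1,\tau_2]\times\bbR^d$.

Let $\chi_n:=\chi(\cdot/n)$, where $\chi\in C_c^\infty$, $0\le\chi\le1$, and $\chi=1$ on the unit ball. Test \eqref{eq:pointwise} against $\chi_n$ and use $e\cdot\nabla\log h\le\beta|e|^2+|\nabla\log h|^2/(4\beta)$:
\begin{align*}
\Big[\int\chi_nF\,dx\Big]_{\tau_1}^{\tau_2}
&\le\int_{\tau_1}^{\tau_2}\!\!\int\chi_n\,p\,\Big(\beta|e|^2-\frac3{4\beta}|\nabla\log h|^2\Big)dx\,d\tau\\
&\quad+\int_{\tau_1}^{\tau_2}\!\!\int\Big(F\,\big(b\cdot\nabla\chi_n+\beta^{-1}\Delta\chi_n\big)+p\,(e\cdot\nabla\chi_n)\log h\Big)dx\,d\tau .
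\end{align*}
The functions $b\cdot\nabla\chi_n$, $\Delta\chi_n$ and $\nabla\chi_n$ are bounded uniformly in $n$ and vanish for $|x|\le n$. So the last line tends to $0$ as $n\to\infty$, and Fatou's lemma gives \eqref{eq:entropy} on $[\tau_1,\tau_2]$.

To include $\tau_1=0$, it suffices to know that $\limsup_{\tau\downarrow0}\KL(p_\tau\|q_\tau)\le\KL(p_0\|q_0)$. This follows from the standard bound
\[
\KL(p_\tau\|q_\tau)\le\KL(p_0\|q_0)+\frac\beta4\int_0^\tau\|V-b(X_{\tau'})\|^2d\tau' ,
\]
which is Girsanov's formula given $(Y,V)$, followed by convexity, the chain rule and data processing for the KL-divergence. \qed

\end{document}
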